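\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\xp}[2]{X_+^{#1}(#2)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp estimates for the upper mass function}
\author{Claude}
\date{Autonomous unpublished manuscript}

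\begin{abstract}
Let $M$ be a closed manifold of dimension $n\geq3$ with Yamabe invariant
$\sigma(M)>0$. The upper mass function $\xp{M}{a}$ of Hermann and Humbert measures
how large the mass of a metric can be if the metric is flat on a unit ball and has
Yamabe constant at least $a$. We compute it exactly, for every $M$, when
$a\leq2^{-2/n}\sigma(S^n)$. Using the positive mass theorem, we also show that on
its whole domain it lies between two dimensional multiples of
$(\sigma(S^n)-a)/a$. This replaces the exponent $1/n$ in the estimate of Hermann
and Humbert by the optimal exponent $1$. As an application,
$\sigma(M)<\sigma(S^n)$ if and only if $\xp{M}{\sigma(M)}>0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a closed Riemannian manifold $(M,g)$ of dimension $n\geq3$ whose Yamabe
constant $Y(g)$ is positive, and a point $p$ near which $g$ is flat. The Green
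function of the conformal Laplacian with pole $p$ has an expansion
\[
 G_g=\frac{1}{(n-2)\omega_{n-1}\,r^{n-2}}+m(g,p)+o(1),
\]
and the number $m(g,p)$ is the mass. Schoen's work on the Yamabe problem
\cite{Sch} shows that $m(g,p)>0$ implies $Y(g)<\sigma(S^n)$. Hermann and Humbert
\cite{HH} made this implication quantitative. They fixed the scale by requiring the
unit ball around $p$ to be Euclidean, introduced the supremum $\xp{M}{a}$ of the
masses which are compatible with a lower bound $a$ for $Y(g)$, and proved in
\cite[Theorem 6.1]{HH} that
\begin{equation}\label{old}
 \xp{M}{0}=+\infty,\qquad \xp{M}{a}\leq d_n\,\frac{(\sigma(S^n)-a)^{1/n}}{a}.
\end{equation}
We know of no later improvement of \eqref{old}. Related results are those of
Mazurowski and Yao \cite{MY} on metrics on $S^3$ with almost maximal Yamabe
constant, and those of Gursky and Malchiodi \cite{GM}, who bound the mass of an
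Einstein four-manifold from below in terms of its volume.

We improve \eqref{old} in two ways. First, we bound $\xp{M}{a}$ by an explicit
function of $a$, and we prove that this bound is an equality for every $M$ as long
as $a\leq2^{-2/n}\sigma(S^n)$ (see Theorem~\ref{exact}). Second, we prove that
\[
 d_n^-\,\frac{\sigma(S^n)-a}{a}\leq\xp{M}{a}\leq d_n^+\,\frac{\sigma(S^n)-a}{a}
 \qquad\text{for all }a\in(0,\sigma(M)]
\]
with positive dimensional constants $d_n^\pm$ (see Theorem~\ref{order}). Only the
last upper bound uses the positive mass theorem. The lower bound shows that the
condition $\xp{M}{\sigma(M)}>0$, which by \cite{HH} is sufficient for
$\sigma(M)<\sigma(S^n)$, is also necessary. We do not determine the exact value of
$\xp{M}{a}$ for $2^{-2/n}\sigma(S^n)<a<\sigma(S^n)$.

The first theorem combines a variant of Schoen's test function with a construction
of almost extremal metrics, which rests on sharp Sobolev inequalities due to Carlen
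and Loss \cite{CL} and to Ilias \cite{Il}. For the second theorem we use the
coordinates given by minimal graphs which Wang and Zhang \cite{WZ} introduced in
order to extend the stability theorem of Dong and Song \cite{DS} to all dimensions.
In these coordinates the metric differs from the Euclidean one by an error of the
order of the square root of the mass, and scalar flatness is needed to remove the
terms which are linear in this error. A cancellation of this kind was used by Zhang
and Zhao \cite{ZZ} to prove the rigidity of small spherical caps.

\section{Notation}

Throughout, $M$ is closed and connected, of dimension $n\geq3$. We write $\xi$ for
the Euclidean metric, $\mB(r)\subset\mR^n$ for the open ball of radius $r$,
$\mB:=\mB(1)$, $\omega_{n-1}$ for the volume of the unit sphere $S^{n-1}$, and
\[
 N:=\frac{2n}{n-2},\qquad c_n:=\frac{n-2}{4(n-1)},\qquad
 \kappa_n:=(n-2)\omega_{n-1}.
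\]
Let $\Delta_g$ be the non-negative Laplacian and $s_g$ the scalar curvature of $g$.
We put
\[
 L_g:=\Delta_g+c_ns_g,\qquad
 Y(g):=\inf_{u\neq0}\frac{\int_MuL_gu\,dv^g}{\|u\|_{L^N}^2},\qquad
 \sigma(M):=\sup_gY(g),
\]
and we assume that $\sigma(M)>0$. The function $U_0:=(1+|x|^2)^{-\frac{n-2}{2}}$
solves $\Delta_\xi U_0=n(n-2)U_0^{N-1}$, and
\[
 \sigma(M)\leq\sigma_n:=\sigma(S^n)=\frac{n(n-2)}{4}\,\omega_n^{2/n}
 =n(n-2)\Big(\int_{\mR^n}U_0^N\,dx\Big)^{2/n}.
\]
As in \cite{HH}, $\Omega^a_M$ is the set of pairs $(g,p)$ such that $Y(g)>a$ and
the ball $B^g_p(1)$ is isometric to $\mB$, and
\[
 \xp{M}{a}:=\lim_{\ep\searrow0}\ \sup_{(g,p)\in\Omega_M^{a-\ep}}m(g,p)
 \qquad\text{for }0<a\leq\sigma(M).
\]
For a constant $b>0$ one has $m(bg,p)=b^{1-n/2}m(g,p)$.

We need two results of Hermann and Humbert. The upper mass function of a disjoint
union is the maximum of those of its components, and it does not decrease under a
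surgery of dimension $0$ \cite[Proposition 4.1 and Theorem 5.1]{HH}. Applied to
$M\amalg S^n$, this gives
\begin{equation}\label{sphere}
 \xp{M}{a}\geq\xp{S^n}{a}\qquad\text{for }0<a\leq\sigma(M).
\end{equation}
Next, fix a radial function $\eta\in C_c^\infty(\mB(\frac34))$ equal to
$\kappa_n^{-1}$ on $\mB(\frac12)$, and let $F_\eta:=\Delta_\xi(\eta r^{2-n})$,
extended by $0$ at the origin. For a quadratic form $q$ put
\[
 J_q(u):=\int_{\mB}\eta r^{2-n}F_\eta\,dx+2\int_{\mB}uF_\eta\,dx+q(u).
\]
If $Y(g)>0$ and $B_p^g(\frac34)$ is identified isometrically with $\mB(\frac34)$,
then by \cite{HH16}
\begin{equation}\label{var}
 m(g,p)=-\inf_{u\in C^\infty(M)}J_{q_g}(u),\qquad
 \text{where } q_g(u):=\int_MuL_gu\,dv^g,
\end{equation}
and the infimum is attained at $G_g-\eta r^{2-n}$.

Finally, $M$ satisfies PMT if $m(g,p)\geq0$ whenever $g$ is a metric on $M$ which
is flat near $p$ and has $Y(g)>0$. This is classical if $n\leq7$ or if $M$ is spin
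\cite{SY,Sch89,Wi}. For arbitrary $M$ it follows from the positive mass theorem in
the preprint of Brendle and Wang \cite[Corollary 1.6]{BW}: a complete,
asymptotically Schwarzschild metric of positive scalar curvature has positive mass.
One applies this to $(\kappa_nG_g+\ep L_g^{-1}1)^{4/(n-2)}g$ and lets $\ep\to0$.
We keep PMT as an explicit hypothesis where it is used.

\section{The exact value of $\xp{M}{a}$}

For $A>0$ we define
\[
 \cY(A):=n(n-2)\Big(\int_{\{|x|<A^{-1/2}\}}\frac{dx}{(1+|x|^2)^n}\Big)^{2/n},
\]
and we put $\cY(0):=\sigma_n$. Then $\cY$ is a decreasing homeomorphism from
$[0,\infty)$ onto $(0,\sigma_n]$, with $\cY(1)=2^{-2/n}\sigma_n$. We denote its
inverse by $\cA$. For example, if $n=4$ then
$\cY(A)=\sigma_4(1+3A)^{1/2}(1+A)^{-3/2}$.

\begin{theorem}\label{exact}
Let $\sigma(M)>0$. For all $a\in(0,\sigma(M)]$ we have
\[
 \xp{M}{a}\leq\frac{\cA(a)}{(n-2)\omega_{n-1}},
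\]
and equality holds if $a\leq2^{-2/n}\sigma(S^n)$.
\end{theorem}

In particular, in this range of $a$ the upper mass function does not depend on $M$.
Since $A\,\cY(A)\to n(n-2)\vol(\mB)^{2/n}$ as $A\to\infty$, we also get a precise
form of the first statement in \eqref{old}.

\begin{corollary}
If $\sigma(M)>0$, then $\lim_{a\to0}a\,\xp{M}{a}=\vol(\mB)^{-\frac{n-2}{n}}$.
\end{corollary}

Bray and Neves \cite{BN} proved that $\sigma(\mR P^3)=2^{-2/3}\sigma_3$. Hence:

\begin{corollary}
We have $\xp{\mR P^3}{a}=\frac{\cA(a)}{4\pi}$ for all
$a\in(0,\sigma(\mR P^3)]$. In particular
$\xp{\mR P^3}{\sigma(\mR P^3)}=\frac1{4\pi}$.
\end{corollary}

\begin{remark}\label{twon}
As $A\to0$, the difference $\sigma_n-\cY(A)$ is asymptotic to a positive multiple
of $A^{n/2}$. Thus $\cA(a)\leq C(\sigma_n-a)^{2/n}/a$ with $C=C(n)$, which already
improves \eqref{old} without PMT.
\end{remark}

\subsection{Proof of the inequality in Theorem \ref{exact}}

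Let $(g,p)\in\Omega^0_M$ and assume that $A:=\kappa_nm(g,p)>0$. Since $\cA$ is
continuous and decreasing, it suffices to prove that
\begin{equation}\label{YA}
 Y(g)\leq\cY(A).
\end{equation}
Replacing $g$ by $bg$ and letting $b\searrow1$, we may assume that a ball of radius
larger than $1$ around $p$ is Euclidean. On this ball
$\kappa_nG_g=r^{2-n}+A+\alpha$, where $\alpha$ is harmonic and $\alpha(p)=0$. The
function
\[
 w(r):=(1+A)^{\frac n2}(A+r^2)^{-\frac{n-2}{2}}
\]
has the same value and the same derivative as $r^{2-n}+A$ at $r=1$. Hence the
function $\psi$ equal to $w+\alpha$ on $\mB$ and to $\kappa_nG_g$ on
$M\setminus\mB$ is of class $C^{1,1}$. We have $L_g\psi=\Delta_\xi w$ on $\mB$ and
$L_g\psi=0$ outside. The mean value of $\alpha$ on each sphere centered at $p$ is
zero. From this and Jensen's inequality we get
\[
 \int_M\psi L_g\psi\,dv^g=\int_{\mB}w\,\Delta_\xi w\,dx,\qquad
 \int_M|\psi|^N\,dv^g\geq\int_{\mB}w^N\,dx.
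\]
As $w$ is a multiple of $U_0(\cdot/\sqrt A)$, we have
$\int_\mB w\Delta_\xi w\,dx=\cY(A)\|w\|_{L^N(\mB)}^2$, and \eqref{YA} follows. \qed

\subsection{Subtracting a potential}

Let $g$ be a metric on $S^n$ such that $B_p^g(r_2)$ is Euclidean, and let $\varphi$
be a smooth function with compact support in $\{r_1<r<r_2\}$, where $r_1>\frac34$.
We define $Y(g,\varphi)$ and $m(g,\varphi)$ by replacing $q_g$ with
$q_{g,\varphi}(u):=q_g(u)-\int\varphi^2u^2\,dv^g$ in the definition of $Y(g)$ and
in \eqref{var}. The next lemma is an elementary substitute for Lohkamp's theorem
\cite{Lo} that scalar curvature can be lowered by $C^0$-small deformations.

\begin{lemma}\label{potential}
If $Y(g,\varphi)>0$, there are metrics $g_j$ on $S^n$, equal to $g$ on
$B_p^g(r_1)$, such that $Y(g_j)\to Y(g,\varphi)$ and
$\liminf_j m(g_j,p)\geq m(g,\varphi)$.
\end{lemma}

\begin{proof}
Let $b:=j^{-1}c_n^{-1/2}\varphi\sin(jx_3)$. We put
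$g_j:=e^{2b}dx_1^2+e^{-2b}dx_2^2+dx_3^2+\dots+dx_n^2$ on $B_p^g(r_2)$ and $g_j:=g$
elsewhere. Then $g_j\to g$ uniformly, $dv^{g_j}=dv^g$, and on $B_p^g(r_2)$
\[
 s_{g_j}=e^{-2b}\big(2\partial_1^2b-4(\partial_1b)^2\big)
 -e^{2b}\big(2\partial_2^2b+4(\partial_2b)^2\big)-2\sum_{i\geq3}(\partial_ib)^2.
\]
Thus $c_ns_{g_j}=-\varphi^2-\varphi^2\cos(2jx_3)+O(1/j)$ there. Integrating the
oscillating term by parts in $x_3$, we get
$|q_{g_j}(u)-q_{g,\varphi}(u)|\leq O(1/j)\|u\|_{H^1}^2$. Since $Y(g,\varphi)>0$,
the form $q_{g,\varphi}$ is equivalent to $\|\cdot\|_{H^1}^2$. So
$Y(g_j)\to Y(g,\varphi)$, and the claim on the mass follows from \eqref{var}.
\end{proof}

\subsection{Proof of the equality in Theorem \ref{exact}}

By \eqref{sphere} we may assume that $M=S^n$. Let $0<a\leq2^{-2/n}\sigma_n$, so
that $A:=\cA(a)\geq1$. The proof of \eqref{YA} discards the volume of
$M\setminus\mB$. We therefore look for metrics on $S^n$ in which the flat ball
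fills almost everything.

\begin{step}
A model problem on $\mB$.
\end{step}

For $u\in H^1(\mB)$ put
\[
 q_A(u):=\int_\mB|du|^2\,dx+\frac{n-2}{1+A}\int_{\partial\mB}u^2
 =q_1(u)-\gamma\int_{\partial\mB}u^2,\qquad
 \gamma:=\frac{n-2}{2}-\frac{n-2}{1+A}\geq0.
\]
By Lemma~\ref{robin}, $q_A(u)\geq a\|u\|_{L^N}^2$. The functions
$G_A:=\kappa_n^{-1}(r^{2-n}+A)$ and $\beta:=G_A-\eta r^{2-n}$ satisfy the condition
$\partial_ru+\frac{n-2}{1+A}u=0$ on $\partial\mB$, and $\Delta_\xi\beta=-F_\eta$.
Green's formula gives
\[
 J_{q_A}(\beta)=\int_\mB G_AF_\eta\,dx=-\beta(0)=-A/\kappa_n.
\]
For small $\delta>0$ choose a smooth radial function $\varphi_\delta$ with compact
support in $\{1-\delta<r<1\}$ and $\int_0^1\varphi_\delta^2r^{n-1}dr=\gamma$. Put
$q^\delta(u):=q_1(u)-\int_\mB\varphi_\delta^2u^2\,dx$. Then
\[
 |q^\delta(u)-q_A(u)|\leq C\int_{\{1-\delta<r<1\}}|u||du|\,dx
 \leq C\delta^{1/n}\|u\|_{H^1}^2.
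\]
Since $q_A$ is equivalent to $\|\cdot\|_{H^1}^2$, there are $a_\delta\in(0,a]$ such
that
\begin{equation}\label{model}
 q^\delta\geq a_\delta\|\cdot\|_{L^N}^2,\qquad \lim_{\delta\to0}a_\delta=a,\qquad
 \lim_{\delta\to0}J_{q^\delta}(\beta)=-A/\kappa_n.
\end{equation}

\begin{step}
A folded hemisphere and its smoothing.
\end{step}

We write the points of $S^n\subset\mR^{n-1}\times\mathbb C$ as
$(\cos t\cdot\omega,\sin t\cdot e^{i\vartheta})$, where $t\in[0,\frac\pi2]$ and
$\omega\in S^{n-2}$. For a positive function $F(t)$ let
\[
 g^F:=dt^2+\cos^2t\;g_{S^{n-2}}+F^2\sin^2t\;d\vartheta^2 .
\]
The metric $g_0:=g^{1/2}$ has cone angle $\pi$ along $\{t=0\}$; see \cite{AM} for
the Yamabe constants of such spheres. Halving $\vartheta$ maps the set
$D:=\{t>0,\ 0<\vartheta<2\pi\}$, which has full measure, isometrically onto an open
round hemisphere. By stereographic projection we identify $(D,g_0)$ with
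$(\mB,\Psi^{4/(n-2)}\xi)$, where $\Psi:=(2/(1+r^2))^{(n-2)/2}$, and we let $p$ be
the center. For $u\in H^1(S^n)$ we then have
\begin{equation}\label{fold}
 \int_{S^n}\Big(|du|^2+\frac{n(n-2)}4u^2\Big)dv^{g_0}=q_1(\Psi u),\qquad
 \int_{S^n}|u|^Ndv^{g_0}=\int_\mB|\Psi u|^Ndx.
\end{equation}

We now use the known principle that a cone angle less than $2\pi$ can be smoothed
with almost no loss in the lower bound for the Ricci curvature. For
$0<\ep<\frac12$ put
\[
 F:=\tfrac12+\tfrac12(1+b\sin^2t)^{-\ep},\qquad b:=e^{1/\ep^2}.
\]
As $F$ is a smooth function of $\sin^2t$ with $F(0)=1$, the metric $g^F$ is smooth
on $S^n$. We have $\frac12\leq F\leq1$, and $g^F\to g_0$ in
$C^\infty_{\rm loc}(\{t>0\})$ as $\ep\to0$. The eigenvalues of the curvature
operator of this doubly warped product are
\[
 1,\qquad 1+\frac{F'\tan t}{F},\qquad 1-\frac{(F'\sin^2t)'}{F\sin^2t}.
\]
Here $F'\sin^2t=-\ep\cos t\;\Theta(\sin t)$, where
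$\Theta(s):=bs^3(1+bs^2)^{-1-\ep}$ is increasing and $0\leq\Theta(s)\leq s$. Hence
$F'\tan t\geq-\ep$ and $(F'\sin^2t)'\leq\ep\sin^2t$, so that all the eigenvalues
are at least $1-2\ep$.

Fix $\delta$, and fix $r_2<1$ such that $\varphi_\delta$ is supported in
$\mB(r_2)$. Choose $\zeta\in C_c^\infty(D)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on
$\mB(r_2)$, and put $g_\ep:=\zeta g_0+(1-\zeta)g^F$. These smooth metrics are
uniformly equivalent to the round metric and converge to $g_0$ in
$C^\infty_{\rm loc}(\{t>0\})$. Moreover $\Ric_{g_\ep}\geq(n-1)K_\ep\,g_\ep$ with
constants $K_\ep\to1$. Under this curvature bound, Ilias' inequality \cite{Il}
states that
\[
 E_\ep(u):=\int_{S^n}\Big(|du|^2+\frac{n(n-2)}4K_\ep u^2\Big)dv^{g_\ep}
 \geq\frac{n(n-2)}4K_\ep\vol(g_\ep)^{2/n}\|u\|_{L^N(g_\ep)}^2 .
\]
Since $\vol(g_\ep)\to\omega_n/2$, the constant on the right tends to
$2^{-2/n}\sigma_n\geq a_\delta$. Note also that $q_{g_\ep}\geq E_\ep$.

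\begin{step}
Conclusion.
\end{step}

Extend $\Psi|_{\mB(r_2)}$ to a smooth positive function $\tilde\Psi$ on $S^n$. The
metric $\tilde g_\ep:=\tilde\Psi^{-4/(n-2)}g_\ep$ is Euclidean on $\mB(r_2)$, and
\[
 q_{\tilde g_\ep,\varphi_\delta}(\tilde\Psi u)=q_{g_\ep}(u)-W(u),\qquad
 W(u):=\int_\mB\varphi_\delta^2\Psi^2u^2\,dx.
\]
We claim that
\begin{equation}\label{claim}
 \liminf_{\ep\to0}Y(\tilde g_\ep,\varphi_\delta)\geq a_\delta,\qquad
 \liminf_{\ep\to0}m(\tilde g_\ep,\varphi_\delta)\geq-J_{q^\delta}(\beta).
\end{equation}
For the first inequality, consider a sequence $\ep\to0$ and functions $u_\ep$ with
$\|u_\ep\|_{L^N(g_\ep)}=1$ such that $E_\ep(u_\ep)-W(u_\ep)$ is bounded above. They
are bounded in $H^1$. A subsequence converges to some $u$ weakly in $H^1$, strongly
in $L^2$ and almost everywhere. Put $\nu:=\int|u|^Ndv^{g_0}$. By the Brezis--Lieb
lemma \cite{BL}, $\int|u_\ep-u|^Ndv^{g_\ep}\to1-\nu$. The metrics converge
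boundedly almost everywhere, so \eqref{fold}, \eqref{model} and Ilias' inequality
give
\begin{align*}
 E_\ep(u_\ep)-W(u_\ep)&=q^\delta(\Psi u)+E_\ep(u_\ep-u)+o(1)\\
 &\geq a_\delta\big(\nu^{2/N}+(1-\nu)^{2/N}\big)+o(1)\geq a_\delta+o(1).
\end{align*}
For the second inequality, let $u\in C_c^\infty(\{t>0\})$. Then
$q_{g_\ep}(u)-W(u)\to q^\delta(\Psi u)$, and so
$\liminf_\ep m(\tilde g_\ep,\varphi_\delta)\geq-J_{q^\delta}(\Psi u)$. Such
functions are dense in $H^1(S^n)$, because $\{t=0\}$ has codimension $2$. The
function $\beta/\Psi$ is constant on $\partial\mB$ and hence defines an element of
$H^1(S^n)$. Approximating it, we obtain \eqref{claim}.

We apply Lemma~\ref{potential} to $(\tilde g_\ep,\varphi_\delta)$ with
$r_1=1-\delta$, and multiply the resulting metrics by $(1-\delta)^{-2}$. The unit
ball around $p$ becomes Euclidean, and the mass is multiplied by
$(1-\delta)^{n-2}$. Letting $j\to\infty$, then $\ep\to0$, then $\delta\to0$, we
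deduce from \eqref{model} and \eqref{claim} that $\xp{S^n}{a}\geq A/\kappa_n$. \qed

\section{The optimal exponent and the Yamabe invariant}\label{sec:order}

\begin{theorem}\label{order}
For each $n\geq3$ there are constants $d_n^-,d_n^+>0$ with the following property.
Let $M$ be of dimension $n$ with $\sigma(M)>0$ and let $a\in(0,\sigma(M)]$.
\begin{enumerate}
\item We have $\displaystyle\xp{M}{a}\geq d_n^-\,\frac{\sigma(S^n)-a}{a}$.
\item If $M$ satisfies PMT, then
$\displaystyle\xp{M}{a}\leq d_n^+\,\frac{\sigma(S^n)-a}{a}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{criterion}
If $\sigma(M)>0$, then $\sigma(M)<\sigma(S^n)$ if and only if
$\xp{M}{\sigma(M)}>0$.
\end{corollary}

The main point in the proof of the theorem is the following estimate.

\begin{proposition}\label{linear}
There are $A_0\in(0,1]$ and $c>0$, depending only on $n$, such that the following
holds. If $M$ satisfies PMT, $(g,p)\in\Omega_M^{\sigma_n/2}$ and
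$A:=\kappa_nm(g,p)\in(0,A_0]$, then $Y(g)\leq\sigma_n-cA$.
\end{proposition}

From now on $C$ and $c$ denote positive constants which depend only on $n$.

\begin{proof}[Proof of Corollary \ref{criterion}]
Take $a=\sigma(M)$ in Theorem~\ref{order}(1) and in Theorem~\ref{exact}, and recall
that $\cA(\sigma_n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
(1) We have $\cY(A)\geq c/A$ for $A\geq1$. So for $a\leq2^{-2/n}\sigma_n$ the claim
follows from Theorem~\ref{exact}. For larger $a$ it suffices, by \eqref{sphere}, to
show that $\xp{S^n}{a}\geq c(\sigma_n-a)$. Fix a metric $g$ conformal to the round
one such that $B_p^g(2)$ is Euclidean. Then $Y(g)=\sigma_n$ and $m(g,p)=0$. Fix
$\varphi_0\in C_c^\infty(\{1<r<2\})$ with $\|\varphi_0\|_{L^n}=1$, and put
$\varphi:=(\sigma_n-a)^{1/2}\varphi_0$. H\"older's inequality gives
$Y(g,\varphi)\geq a$. The test function $G_g-\eta r^{2-n}$ gives
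$m(g,\varphi)\geq(\sigma_n-a)\int\varphi_0^2G_g^2\,dv^g$. We conclude by
Lemma~\ref{potential}.

(2) Let $a_0:=\max(\cY(A_0),\sigma_n/2)<\sigma_n$. If $(g,p)\in\Omega_M^{a_0}$,
then $\kappa_nm(g,p)\leq A_0$ by \eqref{YA}. Hence
$m(g,p)\leq C(\sigma_n-Y(g))$ by Proposition~\ref{linear}. This proves the claim
for $a>a_0$. For $a\leq a_0$ it follows from Theorem~\ref{exact} and
Remark~\ref{twon}, because $\sigma_n-a\geq\sigma_n-a_0$.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}\label{sec:linear}
\setcounter{step}{0}

Assume that $0<A\leq1$. Let $\hM:=M\setminus\{p\}$, with the scalar flat metric
$h:=(\kappa_nG_g)^{4/(n-2)}g$. Unless otherwise indicated, norms, Hessians
$\nabla^2$ and integrals refer to $h$, while $\partial$ denotes coordinate
derivatives. The notation $f=O_*(|x|^{s})$ means that
$|\partial^jf|\leq C_j|x|^{s-j}$ for all $j\geq0$, with $C_j$ depending only on $n$
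and $j$.

On $\mB$ we write $\kappa_nG_g=r^{2-n}+A+\alpha$ as before. Since $G_g>0$, the
minimum principle shows that the harmonic function $1+A+\alpha$ is non-negative.
Its value at $p$ is at most $2$, so by Harnack's inequality it is bounded on
$\mB(\frac12)$, with each of its derivatives, by dimensional constants. The
inversion in the unit sphere identifies $B^g_p(1)\setminus\{p\}$ with $\{|x|>1\}$.
There $h=v^{4/(n-2)}\xi$, where $\Delta_\xi v=0$ and
\begin{equation}\label{v}
 v\geq\tfrac12,\qquad v=1+A|x|^{2-n}+O_*(|x|^{1-n})\qquad\text{for }|x|\geq2.
\end{equation}
We put $\theta:=\frac2{n-2}\log v$ and $\hM_\rho:=\hM\setminus\{|x|>\rho\}$. We
denote by $\zeta_\rho$ a cut-off function equal to $1$ on $\hM_\rho$ and to $0$
outside $\hM_{2\rho}$, given by a fixed function of $|x|/\rho$.

By conformal invariance and a cut-off argument, every Lipschitz function $f$ on
$\hM$ with $f=O(|x|^{2-n})$ and $df\in L^2$ satisfies
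\begin{equation}\label{sob}
 \frac{\sigma_n}2\|f\|_{L^N}^2\leq Y(g)\|f\|_{L^N}^2\leq\int_{\hM}|df|^2 .
\end{equation}
For such $f$ we also have Hardy's inequality
\[
 \int_{\{|x|>\rho\}}\frac{f^2}{|x|^2}\,dx\leq\frac4{(n-2)^2}
 \int_{\{|x|>\rho\}}|\partial f|^2\,dx .
\]

Lemma~\ref{graphs} provides dimensional constants $\tau$, $R$ and functions
$u_1,\dots,u_n$ on $\hM$ whose graphs in $\hM\times\mR$ are minimal, such that
$|u_l|\leq C$ on $\hM_{2R}$ and
\begin{equation}\label{asymp}
 u_l=\tau x_l+A\,O_*(|x|^{3-n})+O_*(|x|^{\frac52-n})\qquad\text{for }|x|\geq2R.
\end{equation}
The first step is a version of the mass--energy estimate of Wang and Zhang
\cite[Section 6]{WZ}. We derive it from PMT for $M$ alone.

\begin{step}\label{s1}
For each $l$ there is a smooth function $\phi_l=1+O(|x|^{2-n})$ on $\hM$ such that
\[
 \int_{\hM}\big(|d\phi_l|_{\bar h}^2+\phi_l^2\,|\II|_{\bar h}^2\big)\,dv^{\bar h}
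 \leq CA,
\]
where $\bar h:=h+du_l^2$ and $\II:=(1+|du_l|^2)^{-1/2}\nabla^2u_l$ are the first
and second fundamental forms of the graph of $u_l$.
\end{step}

Let $\mathbf n$ be the unit normal of the graph. The function
$\nu:=(1+|du_l|^2)^{-1/2}$ satisfies the Jacobi equation
$\Delta_{\bar h}\nu=(|\II|_{\bar h}^2+\Ric(\mathbf n,\mathbf n))\nu$. Since
$s_h=0$, the Gauss equation reads
$s_{\bar h}=-2\Ric(\mathbf n,\mathbf n)-|\II|_{\bar h}^2$. With
$V:=\nabla^{\bar h}\log\nu$ we obtain the Schoen--Yau identity
\[
 s_{\bar h}=|\II|_{\bar h}^2+2|V|_{\bar h}^2+2\dv_{\bar h}V.
\]
Let $\bar\xi:=\xi+\tau^2dx_l^2$ and $\rho\geq\max(2R,A^{-2})$. For $|x|\geq\rho$ we
have $|x|^{-1/2}\leq A$. So by \eqref{v} and \eqref{asymp}, in this region
$\bar h-\bar\xi=A\,O_*(|x|^{2-n})$, while $V$ and $\II$ are $A\,O_*(|x|^{1-n})$.
Put $\tilde h:=\zeta_\rho\bar h+(1-\zeta_\rho)\bar\xi$ and
$\tilde V:=\zeta_\rho V$. Then
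\[
 s_{\tilde h}=|\II|_{\bar h}^2+2|\tilde V|_{\tilde h}^2+2\dv_{\tilde h}\tilde V+e,
\]
where $e=0$ on $\hM_\rho$, $|e|\leq CA\rho^{-n}$ for $\rho\leq|x|\leq2\rho$, and
$|e|\leq CA^2|x|^{2-2n}$ for $|x|\geq2\rho$. In particular $\int|e|\leq CA$ and
$|x|^2|e|\leq C\rho^{2-n}$.

Let $\phi$ be smooth with $\phi=\phi_\infty+O(|x|^{2-n})$ and $d\phi\in L^2$, where
$\phi_\infty$ is a constant. By Hardy's inequality,
\[
 \int|e|\phi^2\,dv^{\tilde h}\leq CA\phi_\infty^2
 +C\rho^{2-n}\int|d\phi|_{\tilde h}^2\,dv^{\tilde h}.
\]
An integration by parts and the Cauchy--Schwarz inequality give
\[
 \int\big(|\tilde V|_{\tilde h}^2+\dv_{\tilde h}\tilde V\big)\phi^2\,dv^{\tilde h}
 \geq-\int|d\phi|_{\tilde h}^2\,dv^{\tilde h}.
\]
Since $2c_n\leq\frac12$, we obtain for large $\rho$
\begin{equation}\label{coercive}
 \int\big(|d\phi|_{\tilde h}^2+c_ns_{\tilde h}\phi^2\big)dv^{\tilde h}
 \geq\int\Big(\frac14|d\phi|_{\tilde h}^2+c_n\phi^2|\II|_{\bar h}^2\Big)
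 dv^{\tilde h}-CA\phi_\infty^2 .
\end{equation}

Near infinity $\tilde h$ is the Euclidean metric in coordinates $z$ obtained by
stretching $x_l$. The inversion in these coordinates compactifies $\hM$ to a
manifold diffeomorphic to $M$. It carries a metric $\tilde g$ which is conformal to
$\tilde h$ and equal to $|z|^{-4}\tilde h$, hence flat, near the added point $p$.
The metrics $\tilde h$ and $h$ are equivalent, with constants depending on $g$.
Hence \eqref{sob} and \eqref{coercive}, for $\phi\in C_c^\infty(\hM)$, show that
$Y(\tilde g)>0$. By conformal covariance, the Green function of $\tilde g$ yields a
solution of $L_{\tilde h}\phi_l=0$ with
$\phi_l=1+\kappa_nm(\tilde g,p)|z|^{2-n}+O(|z|^{1-n})$. For $\phi=\phi_l$ the left
hand side of \eqref{coercive} equals $-\kappa_n^2m(\tilde g,p)$, which is
non-positive by PMT. Since $\frac12\bar h\leq\tilde h\leq2\bar h$ for large $\rho$,
Step~\ref{s1} follows.

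\begin{step}\label{s2}
Put $w_l:=u_l/\tau-x_l$. There is a dimensional constant $R_1\geq2R$ such that
\[
 \int_{\{|x|>R_1\}}\big(|\partial\theta|^2+|\partial^2w|^2\big)\,dx\leq CA.
\]
\end{step}

For $|x|\geq2R$ we have $|du_l|\leq C$ and $|\nabla^2u_l|\leq C/|x|$. From
Step~\ref{s1}, Hardy's inequality and $1\leq2\phi_l^2+2(1-\phi_l)^2$ we get
\begin{equation}\label{ext}
 \int_{\{|x|>2R\}}\Big(|d\phi_l|^2+\frac{(1-\phi_l)^2}{|x|^2}
 +|\nabla^2u_l|^2\Big)\leq CA.
\end{equation}
Since $h=e^{2\theta}\xi$ and $|\partial w|\leq C|x|^{2-n}$, the formula for the
Hessian in a conformal metric gives
\begin{equation}\label{hess}
\begin{gathered}
 \partial_i\partial_jw_l=\delta_{il}\partial_j\theta+\delta_{jl}\partial_i\theta
 -\delta_{ij}\partial_l\theta+S_{lij},\\
 |S|\leq C\sum_l|\nabla^2u_l|+C|x|^{2-n}|\partial\theta|.
\end{gathered}
\end{equation}
For $i\notin\{j,l\}$ we compute $\partial_j\partial_i^2w_l$ in two ways and find,
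without summation,
\[
 \partial_j\partial_l\theta+\delta_{jl}\,\partial_i^2\theta
 =\partial_jS_{lii}-\partial_iS_{lij}.
\]
As $n\geq3$, these equations express every second derivative of $\theta$ as a
linear combination of first derivatives of $S$ with constant coefficients. We apply
Lemma~\ref{necas} to the functions $\partial_l\theta$, which are square integrable
by \eqref{v}. With norms taken in $L^2(\{|x|>R_1\})$, we obtain
\[
 \|\partial\theta\|\leq C\|S\|\leq C\sqrt A+CR_1^{2-n}\|\partial\theta\|,
\]
where $C$ does not depend on $R_1$. We fix $R_1$ so large that the last term can be
absorbed. Step~\ref{s2} then follows from \eqref{hess}.

\begin{step}
Almost Euclidean coordinates outside a small set.
\end{step}

Let $K:=\hM_{4R_1}$ and $\zeta:=\zeta_{2R_1}$. Inequality \eqref{sob} for
$f=\zeta_{4R_1}$ shows that $\vol(K)\leq C$. Let $\bar w\in\mR^n$ be the mean value
of $w$ on $\{2R_1<|x|<4R_1\}$. We define $y:\hM\to\mR^n$ and a matrix $k$ by
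\[
 y:=\zeta\,(u/\tau-\bar w)+(1-\zeta)\,x,\qquad
 k_{ij}:=\langle dy_i,dy_j\rangle-\delta_{ij}.
\]
Then $|y|\leq C$ on $K$ and $y=x$ outside $K$. For $|x|>R_1$ we have
$y=x+\zeta(w-\bar w)$ and $|\partial y|\leq C$. Step~\ref{s2}, Hardy's inequality
for $\partial w$ and Poincar\'e's inequality for $w-\bar w$ therefore give
\begin{equation}\label{hessy}
 \int_{\{|x|>R_1\}}|\nabla^2y|^2\leq CA.
\end{equation}
Step~\ref{s2} and Hardy's inequality also give
$\int_{\{|x|>R_1\}}|x|^{-2}(v-1)^2dx\leq CA$. As $v$ is harmonic, it follows that
$|v-1|\leq C\sqrt A$ on $\{|x|=2R_1\}$. By the maximum principle and the gradient
estimate for harmonic functions,
\begin{equation}\label{outside}
 |k|+|x||\partial k|\leq C\sqrt A\,|x|^{2-n}\qquad\text{outside }K.
\end{equation}

With $|k|$ the Hilbert--Schmidt norm, we put
\[
 f:=\min\Big\{\frac12,\ |k|+\zeta\sum_l|1-\phi_l|\Big\},\qquad
 \cG:=\{f<\tfrac12\},\qquad \cB:=\{f>\tfrac18\}.
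\]
By \eqref{outside} we can choose $A_0$ so that $\cB\subset K$ whenever $A\leq A_0$.
On $\cG$ the map $y$ is a local diffeomorphism. From now on, $\partial_i$ and $dy$
denote the partial derivatives and the Lebesgue measure of these local coordinates,
and repeated indices are summed. On $\cG$ we have $h^{ij}=\delta_{ij}+k_{ij}$ with
$|k|<\frac12$, and so
\begin{equation}\label{volume}
 dv^h=\big(1-\tfrac12\tr k+O(|k|^2)\big)\,dy,\qquad |\partial k|\leq C|\nabla^2y|.
\end{equation}
On $\cG\cap\hM_{2R_1}$ we have $\phi_l\geq\frac12$ and $|du_l|=\tau|dy_l|\leq C$.
There $\bar h$ is uniformly equivalent to $h$, and Step~\ref{s1} bounds the
integrals of $|\nabla^2y|^2$ and $|d\phi_l|^2$ by $CA$. Together with \eqref{ext}
and \eqref{hessy}, and since $df=0$ almost everywhere outside $\cG$, this yields
\[
 \int_\cG|\partial k|^2+\int_{\hM}|df|^2\leq CA.
\]
By \eqref{sob} and H\"older's inequality, $\int_Kf^2\leq CA$.

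Let $\chi:=\min\{1,\max\{2-8f,0\}\}$. This Lipschitz function equals $1$ outside
$\cB$, and its support is contained in $\cG$. The preceding estimates and the
Cauchy--Schwarz inequality give
\begin{equation}\label{inside}
 \vol(\cB)+\int_{\hM}\big(|d\chi|+|d\chi|^2\big)
 +\int_{K\cap\cG}\big(|k|^2+|\partial k|^2\big)\leq CA.
\end{equation}

The map $y$ need not be injective on $\cG$. By the area formula, it pushes the
measure $\chi\,dy$ forward to $\mathcal N(z)\,dz$, where
$\mathcal N(z):=\sum_{y(q)=z}\chi(q)$. We have $\mathcal N=1$ outside a ball
$\mB(R_2)$ of dimensional radius. For $Z\in C_c^\infty(\mR^n,\mR^n)$,
\[
 \Big|\int_{\mR^n}\mathcal N\dv Z\,dz\Big|
 =\Big|\int_\cG Z_i(y)\,\partial_i\chi\,dy\Big|\leq CA\sup|Z|.
\]
Thus $\mathcal N-1$ has total variation at most $CA$. By Poincar\'e's inequality
for functions of bounded variation,
\begin{equation}\label{mult}
 \int_{\mR^n}|\mathcal N-1|\,dz\leq CA.
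\end{equation}

\begin{step}
Conclusion.
\end{step}

Let $\lambda\geq1$, to be fixed at the end. The constants below do not depend on
$\lambda$. On $\mR^n$ we define
\[
 U:=U_0(\cdot/\lambda),\qquad \Phi:=U^2-1,\qquad \mu:=(n-2)^2\lambda^{-2},\qquad
 P:=|\partial U|^2-\mu U^N .
\]
We have the identity
\begin{equation}\label{stress}
 \partial_iU\,\partial_jU-\tfrac12P\,\delta_{ij}
 =c_n\big(\partial_i\partial_j\Phi-\delta_{ij}\,\partial_l\partial_l\Phi\big).
\end{equation}
Indeed, by scaling we may take $\lambda=1$, and then both sides are equal to
$(n-2)^2(1+|z|^2)^{-n}\big(z_iz_j+\frac12(1-|z|^2)\delta_{ij}\big)$.

We view $U$, $\Phi$, $P$ and their derivatives as functions on $\hM$ by composing
with $y$. They satisfy
\begin{align*}
 |U-1|+|\partial U|+|\Phi|+|\partial\Phi|&\leq C\lambda^{-2}&&\text{on }K,\\
 |\Phi|+|x||\partial\Phi|+|x|^2\big(|\partial U|^2+\mu U^N\big)
 &\leq C\min\Big\{1,\frac{|x|^2}{\lambda^2}\Big\}
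 \leq C\Big(\frac{|x|}{\lambda}\Big)^{\frac12}&&\text{outside }K.
\end{align*}
We combine the first line with \eqref{inside} and the second with \eqref{outside}.
Since $\int_1^\infty r^{\frac32-n}dr<\infty$, we get
\begin{equation}\label{errors}
\begin{aligned}
 &\int_\cG\Big(|k|^2\big(|\partial U|^2+\mu U^N\big)+|k||\partial k||\partial\Phi|
 +|\partial k|^2|\Phi|\Big)dy\\
 &\qquad+\int_\cG|\partial\chi|\big(|k||\partial\Phi|+|\partial k||\Phi|\big)\,dy
 \leq CA\lambda^{-1/2}.
\end{aligned}
\end{equation}

Our test function is $\psi:=1+\chi(U-1)$. Put
\[
 E:=\int_{\hM}|d\psi|^2,\quad D:=\int_{\hM}\psi^N,\quad
 E_0:=\int_{\mR^n}|\partial U|^2dz,\quad D_0:=\int_{\mR^n}U^Ndz .
\]
Outside $\cB$ we have $\psi=U$. On $\cB$ we have $0\leq\psi\leq1$ and
$|d\psi|\leq C\lambda^{-2}(1+|d\chi|)$. By \eqref{inside}, \eqref{volume} and
\eqref{errors},
\begin{align*}
 E-\mu D&=\int_\cG\chi\big(P+k_{ij}\partial_iU\partial_jU\big)\,dv^h
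 +O(A\lambda^{-2})\\
 &=\int_\cG\chi P\,dy
 +\int_\cG\chi k_{ij}\big(\partial_iU\partial_jU-\tfrac12P\delta_{ij}\big)\,dy
 +O(A\lambda^{-1/2}).
\end{align*}
Since $|P|\leq C\lambda^{-2}$, it follows from \eqref{mult} that the first integral
in the last line equals $E_0-\mu D_0+O(A\lambda^{-2})$.

Let $I$ be the second integral. To compute it we use that $h$ is scalar flat. Let
$\Gamma^l_{ij}$ be the Christoffel symbols of $h$ in the coordinates $y$, and put
$\Xi^j:=h^{il}\Gamma^j_{il}-h^{ij}\Gamma^l_{li}$. On $\cG$ we have
\[
 \Xi^j=\partial_jk_{ii}-\partial_ik_{ij}+O(|k||\partial k|),\qquad
 0=s_h=\partial_j\Xi^j+O(|\partial k|^2).
\]
We insert \eqref{stress} into $I$ and integrate by parts twice. All the error
terms, including those which contain $\partial\chi$, appear in \eqref{errors}. The
first integration gives no boundary term at infinity, since
$|k||\partial\Phi|=o(|x|^{1-n})$. Hence
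\begin{align*}
 I&=c_n\int_\cG\chi\,\Xi^j\partial_j\Phi\,dy+O(A\lambda^{-1/2})\\
 &=c_n\lim_{\rho\to\infty}\int_{\{|x|=\rho\}}\Phi\,\Xi^j\frac{x_j}{|x|}
 +O(A\lambda^{-1/2}).
\end{align*}
At infinity $\Phi\to-1$, and $\Xi^jx_j/|x|=4(n-1)A|x|^{1-n}+O(|x|^{-n})$ by
\eqref{v}. So $I=-\kappa_nA+O(A\lambda^{-1/2})$, and we have proved that
\begin{equation}\label{gain}
 E\leq E_0+\mu(D-D_0)-\kappa_nA+CA\lambda^{-1/2}.
\end{equation}

It remains to pass to the Yamabe quotient. By \eqref{outside}--\eqref{mult},
\[
 |D-D_0|\leq CA+C\int_\cG\chi|k|U^Ndy\leq C\sqrt A\,\lambda^2 .
\]
The number $D_0$ is a dimensional multiple of $\lambda^n$, and
$E_0=\sigma_nD_0^{2/N}=\frac N2\mu D_0$. We use the inequality
$(1+t)^{2/N}\geq1+\frac2Nt-t^2$, valid for $t\geq-1$, with $t=(D-D_0)/D_0$. It
gives
\[
 \sigma_nD^{2/N}\geq E_0+\mu(D-D_0)-CA\lambda^{2-n}.
\]
Together with \eqref{gain}, this shows that
$E\leq\sigma_nD^{2/N}-\kappa_nA+CA\lambda^{-1/2}$. We fix $\lambda=\lambda(n)$ so
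that the last term is at most $\kappa_nA/2$. Then $D\leq C$, and \eqref{sob} yields
$Y(g)\leq E/D^{2/N}\leq\sigma_n-cA$. \qed

\appendix

\section{Three analytic lemmas}

The first lemma is a consequence of a theorem of Carlen and Loss \cite{CL}; see
also \cite[Theorem 1.1]{MN}. Let $H:=\{x_1>0\}\subset\mR^n$. The theorem says that,
among the functions with prescribed positive norms in $L^N(H)$ and in
$L^{2(n-1)/(n-2)}(\partial H)$, the Dirichlet integral is minimized by a multiple
of $(\epsilon+|x-se_1|^2)^{-(n-2)/2}$. Here $\epsilon\in\{1,0,-1\}$ and $s\in\mR$
are such that $\epsilon+|x-se_1|^2>0$ on $\overline H$.

\begin{lemma}\label{robin}
For $A\geq1$ and $u\in H^1(\mB)$ we have $q_A(u)\geq\cY(A)\|u\|_{L^N}^2$.
\end{lemma}

\begin{proof}
We identify $H$ with $\mB$ by a M\"obius map for which $r=|x-e_1|/|x+e_1|$. The
associated transformation of functions preserves the two norms and turns the
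Dirichlet integral into $q_1$. After a dilation of $H$, the polynomial
$\epsilon+|x-se_1|^2$ is a linear combination of $|x+e_1|^2$ and $|x-e_1|^2$. The
minimizer then corresponds to a multiple of $U_t:=(1+tr^2)^{-(n-2)/2}$ for some
$t>-1$ (this notation is used only in the present proof).

By density we may assume that $u$ has non-zero trace. Then some multiple $u^*$ of
some $U_t$ has the same two norms as $u$ and satisfies $q_1(u^*)\leq q_1(u)$. As
$u^*$ is constant on $\partial\mB$, H\"older's inequality gives
$\int_{\partial\mB}u^2\leq\int_{\partial\mB}(u^*)^2$. Since $A\geq1$, it follows
that $q_A(u^*)\leq q_A(u)$. So the infimum of $q_A(u)/\|u\|_{L^N}^2$ over
$H^1(\mB)$ is the infimum of $Q(t):=q_A(U_t)/\|U_t\|_{L^N}^2$ over $t>-1$.

We have $Q(t)\to\sigma_n$ as $t\to\infty$. We have $Q(t)\to\infty$ as $t\to-1$,
because $|dU_t|^2=(n-2)^2t^2r^2U_t^N$ and $\int_\mB U_t^N\,dx\to\infty$. The
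function $U_t$ satisfies the natural boundary condition
$\partial_ru+\frac{n-2}{1+A}u=0$ exactly when $t=1/A$, and an integration by parts
gives $Q(1/A)=\cY(A)<\sigma_n$. Hence the infimum is attained at some $t$. The
corresponding $U_t$ is a minimizer in $H^1(\mB)$, so it satisfies the boundary
condition, and $t=1/A$.
\end{proof}

The second lemma is \cite[Theorem 3.1]{WZ}, except that we need the constants to
depend only on $n$. We go through the barrier construction used there in order to
check this. We use two facts about minimal graphs over Riemannian manifolds
\cite{Sp}. The Dirichlet problem with smooth data is solvable on a compact domain
with smooth, strictly mean convex boundary. The gradient of a solution at the
center of a ball is bounded in terms of its oscillation and of the geometry of the
ball.

\begin{lemma}\label{graphs}
There are $\tau\in(0,1)$ and $R\geq2$, depending only on $n$, with the following
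property. If $(\hM,h)$ is as in Section~\ref{sec:linear}, then for each $l$ there
is $u_l\in C^\infty(\hM)$ with minimal graph such that $|u_l|\leq C$ on $\hM_{2R}$
and \eqref{asymp} holds.
\end{lemma}

\begin{proof}
For $|x|\geq2$ the minimal graph equation reads, in the coordinates $x$,
\[
 \mathcal Q(u):=\Big(\delta_{ij}
 -\frac{\partial_iu\,\partial_ju}{e^{2\theta}+|\partial u|^2}\Big)
 \partial_i\partial_ju
 +\Big(n-2+\frac{|\partial u|^2}{e^{2\theta}+|\partial u|^2}\Big)
 \partial_i\theta\,\partial_iu=0 .
\]
Put $\tau':=\tau^2/(1+\tau^2)$. There is a smooth function $W$ on
$\mR^n\setminus\{0\}$, homogeneous of degree $3-n$, with
\[
 \sum_i\partial_i^2W-\tau'\partial_l^2W=2(n-2+\tau')\,x_l\,|x|^{-n}.
\]
Indeed, after stretching $x_l$ this becomes an equation for the operator
$\Delta_{S^{n-1}}+n-3$ with an odd right hand side, and this operator is invertible
on odd functions. By \eqref{v}, the function $u^0:=\tau x_l+AW$ satisfies
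$\mathcal Q(u^0)=O_*(|x|^{-n})$.

Let $s:=n-\frac52$ and $b:=20\tau R^{1+s}|x|^{-s}$, so that
$\sum_i\partial_i^2b=-\frac s2b|x|^{-2}$. If $R$ is large, then
$|\partial(u^0\pm b)|\leq(2+20s)\tau$ for $|x|\geq R$, and there
\[
 \pm\mathcal Q(u^0\pm b)\leq\Big(-\frac s2+C\tau^2\Big)\frac b{|x|^2}
 +C\,\frac{1+b}{|x|^n}.
\]
We choose first $\tau$ small and then $R$ large, both depending only on $n$, so
that the right hand side is negative for $|x|\geq R$. Since $19>2+20\cdot2^{-s}$,
we may also assume that
\begin{equation}\label{gap}
 \min_{|x|=R}(b\pm u^0)>\max_{|x|=2R}(b\pm u^0).
\end{equation}

For large $\rho$ let $u$ solve the minimal graph equation on $\hM_\rho$ with
$u=u^0$ on the boundary. Suppose that the maximum of $u-u^0-b$ on
$\{R\leq|x|\leq\rho\}$ is positive. Since $\mathcal Q(u^0+b)<0$, it is attained on
$\{|x|=R\}$. Then \eqref{gap} gives $\max_{|x|=R}u>\max_{|x|=2R}u$, which
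contradicts the maximum principle on $\hM_{2R}$. The same argument applies to $-u$.
Thus $|u-u^0|\leq b$ for $R\leq|x|\leq\rho$, and $|u|\leq C$ on $\hM_{2R}$.

By the gradient estimate and elliptic regularity, a subsequence converges as
$\rho\to\infty$ to a solution $u_l$ on $\hM$ with the same bounds. The same
estimates, applied after rescaling on the balls of radius $|x|/4$ around the points
$x$ with $|x|\geq2R$, give $u_l=O_*(|x|)$. The constants are dimensional by
\eqref{v}. Therefore $u_l-u^0$ solves a linear, uniformly elliptic equation with
scale invariant bounds on its coefficients and with right hand side
$-\mathcal Q(u^0)=O_*(|x|^{-n})$. Schauder estimates give $u_l-u^0=O_*(|x|^{-s})$,
which proves \eqref{asymp}.
\end{proof}

The last lemma is an exterior version of the inequality of Ne\v cas \cite{Ne}: on a
bounded Lipschitz domain, every $f\in L^2$ with mean value $\bar f$ satisfies
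$\|f-\bar f\|_{L^2}\leq C'\|\partial f\|_{H^{-1}}$, where $C'$ depends on the
domain.

\begin{lemma}\label{necas}
Let $\rho>0$, and let $f$ and $F_{ij}$ be in $L^2(\{|x|>\rho\})$ with
$\partial_if=\sum_j\partial_jF_{ij}$ for all $i$. Then
$\|f\|_{L^2}\leq C\|F\|_{L^2}$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. For $j\geq0$ let $f_j$ be the mean value of $f$ on
$T_j:=\{2^j<|x|<2^{j+2}\}$, and let $\alpha_j:=\|F\|_{L^2(T_j)}$. By Ne\v cas'
inequality and scaling, $\|f-f_j\|_{L^2(T_j)}\leq C\alpha_j$. Comparing on
$T_j\cap T_{j+1}$, we get $2^{jn/2}|f_j-f_{j+1}|\leq C(\alpha_j+\alpha_{j+1})$.
Since $f\in L^2$, we have $f_j\to0$, and so
$2^{jn/2}|f_j|\leq C\sum_{i\geq j}2^{-(i-j)n/2}\alpha_i$. Young's inequality for
convolutions gives $\sum_j2^{jn}f_j^2\leq C\sum_j\alpha_j^2$, and the lemma
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} K. Akutagawa, I. Mondello, \emph{Non-existence of Yamabe minimizers on
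singular spheres}, arXiv:1909.09367.

\bibitem{BN} H. Bray, A. Neves, \emph{Classification of prime 3-manifolds with
Yamabe invariant greater than $\mR P^3$}, Ann. of Math. 159 (2004), 407--424.

\bibitem{BW} S. Brendle, Y. Wang, \emph{A dimension descent scheme for the positive
mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of
functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983),
486--490.

\bibitem{CL} E. Carlen, M. Loss, \emph{On the minimization of symmetric
functionals}, Rev. Math. Phys. 6 (1994), 1011--1032.

\bibitem{DS} C. Dong, A. Song, \emph{Stability of Euclidean 3-space for the
positive mass theorem}, Invent. Math. 239 (2025).

\bibitem{GM} M. Gursky, A. Malchiodi, \emph{Mass and volume of four-dimensional
Einstein metrics}, arXiv:2512.07257.

\bibitem{HH16} A. Hermann, E. Humbert, \emph{About the mass of certain second order
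elliptic operators}, Adv. Math. 294 (2016), 596--633.

\bibitem{HH} A. Hermann, E. Humbert, \emph{Mass functions of a compact manifold},
arXiv:1806.07676.

\bibitem{Il} S. Ilias, \emph{Constantes explicites pour les in\'egalit\'es de
Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst. Fourier 33
(1983), 151--165.

\bibitem{Lo} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313
(1999), 385--407.

\bibitem{MN} F. Maggi, R. Neumayer, \emph{A bridge between Sobolev and Escobar
inequalities and beyond}, J. Funct. Anal. 273 (2017), 2070--2106.

\bibitem{MY} L. Mazurowski, X. Yao, \emph{On the stability of the Yamabe invariant
of $S^3$}, arXiv:2402.00815.

\bibitem{Ne} J. Ne\v cas, \emph{Sur les normes \'equivalentes dans
$W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives}, in:
\'Equations aux d\'eriv\'ees partielles, Presses Univ. Montr\'eal, 1966.

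\bibitem{Sch} R. Schoen, \emph{Conformal deformation of a Riemannian metric to
constant scalar curvature}, J. Differential Geom. 20 (1984), 479--495.

\bibitem{Sch89} R. Schoen, \emph{Variational theory for the total scalar curvature
functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365,
Springer, 1989, 120--154.

\bibitem{SY} R. Schoen, S.-T. Yau, \emph{On the proof of the positive mass
conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem{Sp} J. Spruck, \emph{Interior gradient estimates and existence theorems
for constant mean curvature graphs in $M^n\times\mR$}, Pure Appl. Math. Q. 3
(2007), 785--800.

\bibitem{WZ} G. Wang, Y. Zhang, \emph{Stability of the Riemannian positive mass
theorem in all dimensions}, arXiv:2609.01540.

\bibitem{Wi} E. Witten, \emph{A new proof of the positive energy theorem}, Comm.
Math. Phys. 80 (1981), 381--402.

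\bibitem{ZZ} Y. Zhang, B. Zhao, \emph{Scalar curvature rigidity of small spherical
caps with arbitrary fill-ins}, arXiv:2610.18413.

\end{thebibliography}

\end{document}
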